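\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{statement}{\bf \sc Statement}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf \sc Corollary}
\newtheorem{remark}{\sc Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\begin{center}
{\bf Lattice Factorization of Unitary Matrix Polynomials\\ in Two Variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip+0.8cm {\bf {\em Abstract}---It is proved that, for $r\geq4$, every $r\times r$ matrix Laurent polynomial in two variables which is unitary on the torus is a finite product of constant unitary matrices and one-channel delays. This parameterizes all two-dimensional orthogonal FIR filter banks with at least four channels. The statement is false for two channels.}

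\vskip+0.2cm {\bf {\em Index Terms}---Paraunitary matrices, lattice structures, compactly supported wavelets, quantum signal processing.}

\vskip+1cm

\section{Introduction}

Matrix polynomials that are unitary on the unit circle, called paraunitary, drive the spectral factorization algorithm of Janashia, Lagvilava and Ephremidze \cite{JLE}. They are also the polyphase matrices of orthogonal FIR filter banks and of compactly supported orthonormal wavelets, and they describe the circuits of quantum signal processing. In one variable their structure is completely known. Each of them is a product of constant unitary matrices and delays acting on a single channel, and this product, the {\em lattice structure}, parameterizes all of them (see \cite{Vai}). Another complete parameterization, based on the algorithm of \cite{JLE}, is given in \cite{EL}.

Lattice structures have long been used for the design of two-dimensional filter banks as well \cite{KV}, but without a completeness theorem. The classical proof removes one delay at a time, lowering the degree at each step, and in two variables there are matrices for which this is impossible \cite{VL}. The same obstacle has reappeared in multivariable quantum signal processing \cite{RC}, \cite{Nem}, \cite{LW}. One can still factor with respect to one variable \cite{DF}, but the factors then depend on the other variable and need not be polynomial. In contrast, matrix polynomials that are merely invertible have a complete parameterization from size three on, by Suslin's theorem \cite{Sus} (see \cite{PKV} for its use in filter banks). We know of no earlier unitary counterpart of that theorem in two variables, for any size $r\geq2$.

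Such a counterpart is proved here for every $r\geq4$, with real or complex coefficients (see Theorem 1). The case $r=4$ is that of dyadic wavelets in the plane. There is no conflict with the known counterexamples: the number of factors is not tied to the degree, and the product may contain many cancellations. One consequence is that every polynomial in two variables bounded by $1$ on the torus is an entry of a $4\times4$ lattice product (see Corollary 1).

In outline, the matrix is first factored with respect to the second variable, which introduces poles in the first one. To remove these poles we use one-variable spectral factorization to show that unitary matrices can imitate elementary column operations near them (see Lemma 2 and Theorem 3). Classical results on elementary matrices then finish the proof. The passage to a completion and to the group $K_2$ follows the pattern of the congruence subgroup problem \cite{BMS}. The use of two stabilizers in Theorem 3 is modelled on Kneser's treatment of anisotropic groups \cite{Kne}, and Proposition 1 on the conjugation lemmas of \cite{Sus}.

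\section{Formulation of the problem}

Let $\Bbbk$ be $\mathbb{R}$ or $\mathbb{C}$, let $\mathbb{T}$ be the unit circle, and let $\Pp=\Bbbk[s^{\pm1},t^{\pm1}]$. A square matrix over $\Pp$ is {\em paraunitary} if it is unitary at every point of $\mathbb{T}^2$. The simplest examples are the constant unitary matrices over $\Bbbk$ and the {\em delays}
$$
D_s=\diag(s,1,\ldots,1),\qquad D_t=\diag(t,1,\ldots,1).
$$
We write $\E_r$ for the group of $r\times r$ matrices which they generate, and call its elements {\em lattice products}. The model for our problem is the following classical result (see Lemma 1).

\smallskip

{\bf One-Variable Factorization Theorem:} Every paraunitary matrix that depends only on $s$ is a product of constant unitary matrices and factors $D_s^{\pm1}$.

\smallskip

The question is whether every paraunitary matrix in two variables is a lattice product. The main result of the paper is

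\begin{theorem}
Let $r\geq4$. Every $r\times r$ paraunitary matrix $U$ over $\Pp$ belongs to $\E_r$. Equivalently, there are integers $k,l,N\geq0$, unit rows $w_1,\ldots,w_N\in\Bbbk^r$ and a choice of variables $z_1,\ldots,z_N\in\{s,t\}$ such that
\begin{equation}\label{main}
s^kt^l\,U(s,t)=\prod_{j=1}^N\big(I+(z_j-1)w_j^*w_j\big)\cdot U(1,1).
\end{equation}
\end{theorem}

To see the equivalence, note that $zD_z^{-1}=\diag(1,z,\ldots,z)$ is a product of conjugates of $D_z$ by permutation matrices, and move all constant factors to the right.

Some restriction on $r$ is necessary. Two-channel counterexamples go back to \cite{VL} (see also \cite{Nem}). Appendix A contains a short proof which allows products of any length.

\begin{theorem}
There is a $2\times2$ paraunitary matrix over $\Pp$ which does not belong to $\E_2$.
\end{theorem}

By Theorem 1, the missing matrices of sizes $2$ and $3$ become lattice products once they are bordered by a unit matrix to size $4$. The following consequences are derived in Sect. 7.

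\begin{corollary}
$\mathbf{(a)}$ Let $r\geq4$. Every $k\times r$ matrix over $\Pp$ whose rows are orthonormal on $\mathbb{T}^2$ consists of the first $k$ rows of a lattice product.

$\mathbf{(b)}$ Let $\Bbbk=\mathbb{C}$. A polynomial $p\in\Pp$ is the upper-left entry of a $4\times4$ lattice product if and only if $|p|\leq1$ on $\mathbb{T}^2$.
\end{corollary}

\section{Notation and Conventions}

Put $\A=\Bbbk[s^{\pm1}]$ and $F=\Bbbk(s)$. For a rational function $g$, let $g^*(s,t)=\overline{g(1/\overline{s},1/\overline{t})}$, so that $g^*=\overline{g}$ on $\mathbb{T}^2$. For matrices, $*$ includes transposition. If $R$ is a ring of rational functions closed under $*$, then $U_n(R)$ is the group of $n\times n$ matrices $U$ over $R$ with $UU^*=I$, and $SU_n(R)$ is its subgroup defined by $\det U=1$. The group of diagonal matrices whose diagonal entries are integer powers of $t$ is denoted by $\Tt$. Its size will be clear from the context.

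Vectors are rows, $e_1,e_2,\ldots$ are the standard ones, and $x$ is a {\em unit row} if $xx^*=1$. A row over a ring is {\em unimodular} if its entries generate the unit ideal. The matrix $E_{ij}(c)$, $i\neq j$, differs from $I$ by the entry $c$ in position $(i,j)$. Such matrices are called {\em elementary}.

An {\em interior prime} is a monic irreducible $\pi\in\Bbbk[s]$ whose roots satisfy $0<|s|<1$. Up to a unit, every prime of $\A$ is an interior prime $\pi$, its adjoint $\pi^*$, or a prime with roots on $\mathbb{T}$. The function
$$
b_\pi=\pi/\pi^*
$$
satisfies $b_\pi b_\pi^*=1$. An {\em interior polynomial} is a product of interior primes, possibly repeated. If $h$ is interior, then $h$ and $h^*$ are coprime. Hence, for $x,y\in\A$,
\begin{equation}\label{two}
x\equiv y \pmod{hh^*}\quad\Longleftrightarrow\quad x\equiv y\ \text{ and }\ x^*\equiv y^*\pmod h.
\end{equation}
We set
$$
\Lambda_n(h)=\{\lambda\in SU_n(\A):\lambda\equiv I\pmod h\}.
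$$
Since $\lambda^*=\lambda^{-1}$, \eqref{two} shows that every $\lambda\in\Lambda_n(h)$ is congruent to $I$ modulo $hh^*$. We abbreviate $\Lambda_r(h)$ to $\Lambda(h)$. For $j=1,2$, the group $\Lambda^{(j)}(h)$ consists of those $\lambda\in\Lambda(h)$ with $e_j\lambda=e_j$. It is a copy of $\Lambda_{r-1}(h)$ acting on the remaining coordinates.

For $g\in F[t^{\pm1}]$ and a prime $\pi$ of $\A$, let $\ord_\pi g$ be the least order at $\pi$ of the coefficients of $g$. By Gauss's lemma, $\ord_\pi(gg')=\ord_\pi g+\ord_\pi g'$. We say that $g$ is {\em regular} at $\pi$ if $\ord_\pi g\geq0$, and that it has a {\em pole} there otherwise.

For a commutative ring $R$ and $r\geq3$, the {\em Steinberg group} $\St_r(R)$ has generators $x_{ij}(a)$, where $i\neq j$ and $a\in R$, and relations
\begin{equation}\label{st}
\begin{aligned}
x_{ij}(a)x_{ij}(a')&=x_{ij}(a+a'),\\
[x_{ij}(a),x_{jl}(a')]&=x_{il}(aa')&&\text{if } i\neq l,\\
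[x_{ij}(a),x_{kl}(a')]&=1&&\text{if } j\neq k,\ i\neq l.
\end{aligned}
\end{equation}
The homomorphism $\St_r(R)\to SL_r(R)$ that takes $x_{ij}(a)$ to $E_{ij}(a)$ is denoted by $\varphi$, and its kernel by $K_2(r,R)$. For units $c,c'$ of $R$, put
$$
\omega_{ij}(c)=x_{ij}(c)x_{ji}(-c^{-1})x_{ij}(c),\qquad \theta_{ij}(c)=\omega_{ij}(c)\omega_{ij}(-1).
$$
Then $\varphi(\theta_{ij}(c))$ is diagonal, with $c$ and $c^{-1}$ in places $i$ and $j$ and ones elsewhere. The {\em symbol} $\{c,c'\}=[\theta_{12}(c),\theta_{13}(c')]$ lies in $K_2(r,R)$ and is multiplicative in each argument (see \cite[\S\S8, 9]{Mil}).

\smallskip

We end the section with the four published results on which the proofs rely.

\begin{statement}[Fej\'er--Riesz; see \cite{DR}]
If $g\in\A$ is nonnegative on $\mathbb{T}$, then $g=\gamma\gamma^*$ with $\gamma\in\A$. If a square matrix $H$ over $\A$ is positive definite on $\mathbb{T}$, then $H=PP^*$, where $P$ is a square matrix over $\A$ and $\det P$ is a unit times an interior polynomial.
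\end{statement}

Here $P(1/s)$ is the canonical spectral factor of $H(1/s)$. By uniqueness, it has real coefficients when $H$ does.

\begin{statement}[Suslin \cite{Sus}]
For $r\geq3$, the group $SL_r(\Pp)$ is generated by elementary matrices.
\end{statement}

\begin{statement}
Let $\K$ be a finite product of fields and $r\geq4$. Then $K_2(r,\K[t^{\pm1}])$ is generated by the image of $K_2(r,\K)$ and the symbols $\{t,c\}$, $c\in\K^\times$.
\end{statement}

This combines two theorems. For a Noetherian commutative ring $R$ of dimension $d$, the map from $K_2(r,R)$ to the stable group $K_2(R)$ is bijective when $r\geq d+3$ \cite{vdK}. For a regular ring $\K$, the fundamental theorem of $K$-theory gives $K_2(\K[t^{\pm1}])=K_2(\K)\oplus K_1(\K)$, the second summand being embedded by multiplication with $t$ (see \cite[Ch. III, V]{Wei}). In our case $d\leq1$ and $K_1(\K)=\K^\times$.

The last statement is needed only for Corollary 1 $\mathbf{(b)}$.

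\begin{statement}[Hilbert, Landau; see {\cite[Ch. IX, XI]{Lam}}]
Every element of $\mathbb{R}(x)[y]$ that is nonnegative on $\mathbb{R}^2$, wherever it is defined, is a sum of four squares in $\mathbb{R}(x)[y]$.
\end{statement}

\section{Mathematical Background of the Method}

We begin with the classical degree reduction (cf. \cite{Vai}, \cite{LLS}), which will be needed over two different fields.

\begin{lemma}
Let $(L,z)$ be $(\Bbbk,s)$ or $(F,t)$. Let $U$ be a $k\times r$ matrix over $L[z^{\pm1}]$ with $UU^*=I$. Then $U$ consists of the first $k$ rows of a product of matrices from $U_r(L)$ and factors $D_z^{\pm1}$.
\end{lemma}

\begin{proof}
For every nonzero $x\in L^r$ we have $xx^*=cc^*$ with $0\neq c\in L$. When $L=F$, this follows from Statement 1. Hence the Gram--Schmidt process works over $L$: every subspace of $L^r$ has an orthonormal basis, and this basis extends to an orthonormal basis of $L^r$. In particular, the lemma holds if $U$ does not depend on $z$.

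The matrix $zI$ is a product of the required kind. So we may assume that $U=U_0+\cdots+U_Nz^N$, where $N\geq1$ and $U_0,U_N\neq0$. The coefficient of $z^{-N}$ in $UU^*$ is $U_0U_N^*$, so it vanishes. Let $\Pi$ be the orthogonal projection onto the row space of $U_N$. Then $U_0\Pi=0$ and $U_N\Pi=U_N$, so $U(I-\Pi+z^{-1}\Pi)$ is a polynomial in $z$ of degree at most $N-1$. The multiplier is conjugate under $U_r(L)$ to a diagonal matrix with entries $1$ and $z^{-1}$. Induction on $N$ completes the proof.
\end{proof}

In particular, $\E_r$ is generated by $U_r(\A)$ and $\Tt$.

The next lemma says that unitarity on the circle imposes no restriction at finitely many points inside it.

\begin{lemma}
If $h$ is an interior polynomial and $n\geq2$, then reduction modulo $h$ maps $SU_n(\A)$ onto $SL_n(\A/h)$.
\end{lemma}

\begin{proof}
The ring $\A/h$ is a finite product of local rings, so $SL_n(\A/h)$ is generated by elementary matrices. It is therefore enough to treat $n=2$. The elements of $SU_2(\A)$ are the matrices
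\begin{equation}\label{su2}
V(\alpha,\beta)=\begin{pmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{pmatrix},\qquad \alpha\alpha^*+\beta\beta^*=1.
\end{equation}
Let $G$ be the image of $SU_2(\A)$ in $SL_2(\A/h)$.

We first observe that the residues of $g$ and $g^*$ modulo $h^2$ can be prescribed arbitrarily for some $g\in\A$ with $|g|<1$ on $\mathbb{T}$. Indeed, the Chinese remainder theorem gives $g_0$ with the required residues. Take $g=g_0-(hh^*)^2\psi$, where $\psi\in\A$ is a sufficiently high Fej\'er mean of $g_0/(hh^*)^2$.

Let $c$ be a unit of $\A/h$, and lift it to a unit of $\A/h^2$. Choose $\alpha$ with $\alpha\equiv c$ and $\alpha^*\equiv c^{-1}$ modulo $h^2$ and with $|\alpha|<1$ on $\mathbb{T}$. By \eqref{two} and Statement 1, $1-\alpha\alpha^*=(hh^*)^2\gamma\gamma^*$ for some $\gamma\in\A$. The matrix $V(\alpha,hh^*\gamma)$ shows that
\begin{equation}\label{diag}
\diag(c,c^{-1})\in G.
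\end{equation}

Next choose $\beta$ with $\beta\equiv1$ and $\beta^*\equiv0$ modulo $h$ and with $|\beta|<1$ on $\mathbb{T}$. Take $\alpha\in\A$ such that $\alpha\alpha^*=1-\beta\beta^*$. Then $\alpha$ is invertible modulo $h$, and
$$
V(\alpha,\beta)\diag(\alpha^{-1},\alpha)\equiv E_{12}(\alpha)\pmod h.
$$
Thus the additive group $J=\{a\in\A/h:E_{12}(a)\in G\}$ contains a unit. Conjugation by \eqref{diag} shows that $J$ is stable under multiplication by squares of units. These squares generate $\A/h$ additively, since
$$
4a=(a+\mu+1)^2-(a+\mu-1)^2-(2\sqrt{\mu})^2
$$
and $a+\mu\pm1$ are units when $\mu$ is a large positive number. Hence $J=\A/h$. Conjugation by $V(0,1)$ gives the matrices $E_{21}(a)$, and so $G=SL_2(\A/h)$.
\end{proof}

Lemma 2 allows poles to be removed by unitary multipliers.

\begin{lemma}
Let $Q$ be an $m\times n$ matrix of rank $n$ over $F[t^{\pm1}]$ such that $QQ^*$ has entries in $\Pp$. Then $QV$ has entries in $\Pp$ for some $V\in U_n(F[t^{\pm1}])$.

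The matrix $V$ is a product of elements of $U_n(\A)$, elements of $\Tt$, and diagonal matrices whose diagonal entries are powers of $b_\pi$. Here $\pi$ runs over the interior primes such that $Q$ has a pole at $\pi$ or at $\pi^*$. If $Q$ does not depend on $t$, no factors from $\Tt$ are needed.
\end{lemma}

\begin{proof}
The entries of $Q$ are bounded on $\mathbb{T}^2$. So are their coefficients with respect to $t$, and hence $Q$ is regular at every prime with roots on $\mathbb{T}$. It suffices to remove the poles at one pair $\pi,\pi^*$, since the multipliers used below create no poles at other primes.

After multiplication by a power of $b_\pi$, the matrix $Q$ is regular at $\pi$. Let $\nu$ be the least value of $\ord_\pi$ on its $n\times n$ minors, and suppose that $\nu>0$. Then the reduction of $Q$ has rank less than $n$ over the Euclidean ring $(\A/\pi)[t^{\pm1}]$. Multiplying on the right by matrices $E_{ij}(ct^k)$, with $c\in\A/\pi$, we can make one of its columns zero. If $t$ is absent, only $k=0$ is needed. By Lemma 2, each $E_{ij}(ct^k)$ is the reduction of a matrix $\tau\lambda\tau^{-1}$ with $\tau\in\Tt$ and $\lambda\in SU_n(\A)$. Multiply $Q$ by these unitary matrices, and then divide the distinguished column by $b_\pi$. The result is regular at $\pi$, and $\nu$ has decreased by one.

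We may thus assume that $\nu=0$. Let $Q_0$ be an $n\times n$ submatrix with $\ord_\pi\det Q_0=0$. The matrix $Q_0Q^*$ is a submatrix of $QQ^*$, so
$$
(\det Q_0)\,Q^*=(\operatorname{adj}Q_0)\,(Q_0Q^*)
$$
is regular at $\pi$. Hence $Q^*$ is regular at $\pi$, which means that $Q$ is regular at $\pi^*$ as well.
\end{proof}

The following one-variable theorem is the core of the method, and it is the main place where four channels are needed.

\begin{theorem}
Let $r\geq4$, and let $h$ be an interior polynomial. Then
$$
\Lambda(h^2)\subset\Lambda^{(1)}(h)\,\Lambda^{(2)}(h)\,\Lambda^{(1)}(h)\,\Lambda^{(2)}(h).
$$
\end{theorem}

\section{A Constructive Proof of Theorem 3}

Throughout this section $h$ is a fixed interior polynomial. We need two lemmas on unit rows.

\begin{lemma}
Let $n\geq3$, and let $x\in\A^n$ be a unit row with $x\equiv e_1\pmod{hh^*}$. Then $x=e_1\lambda$ for some $\lambda\in\Lambda_n(h)$.
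\end{lemma}

\begin{proof}
By Lemma 1, $x$ is the first row of some $\lambda_0\in U_n(\A)$. Multiplying the last row by a monomial, we may assume that $\det\lambda_0=1$. We have $\lambda_0x^*=e_1^*$, and $x^*\equiv e_1^*\pmod h$. Hence, modulo $h$, the first row and the first column of $\lambda_0$ are those of $I$. In other words, $\lambda_0\equiv1\oplus g$ with $g\in SL_{n-1}(\A/h)$. By Lemma 2 there is $\mu\in SU_{n-1}(\A)$ congruent to $g^{-1}$. Take $\lambda=(1\oplus\mu)\lambda_0$.
\end{proof}

\begin{lemma}
Let $n\geq3$, and let $v\in\A^n$ be unimodular. Suppose that its first entry is divisible by $hh^*$ and that $vv^*$ is coprime to $hh^*$. Then there is a unit row $w\in\A^n$ such that
$$
wv^*=0\qquad\text{and}\qquad w\equiv e_1\pmod{hh^*}.
$$
\end{lemma}

\begin{proof}
Choose $y_0\in\A^n$ with $y_0v^*=1$, and let $\mathcal{N}=\{y\in\A^n:yv^*=0\}$. Then $\A^n=\mathcal{N}\oplus\A y_0$. Since $\A$ is a principal ideal domain, $\mathcal{N}$ is free. Let the rows of the $(n-1)\times n$ matrix $Y$ form a basis of it. Together with $y_0$ they form a basis of $\A^n$, so $Y(a)$ and $Y^*(a)$ have rank $n-1$ at every $a\in\mathbb{C}\setminus\{0\}$. Consequently, $H=YY^*$ is positive definite on $\mathbb{T}$, and
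\begin{equation}\label{rank}
\operatorname{rank}H(a)\geq n-2\geq1\qquad(a\neq0).
\end{equation}

Let $Z$ be the matrix $Y$ with the row $v$ appended. Since $v-(vv^*)y_0\in\mathcal{N}$, the determinant of $Z$ is a unit times $vv^*$. Also $ZZ^*=H\oplus(vv^*)$. Hence $\det H$ is a constant multiple of $vv^*$.

By Statement 1, $H=PP^*$, where $\det P$ is a unit times an interior polynomial $p$. By the preceding paragraph, $p$ is coprime to $hh^*$. We look for $w$ in the form
\begin{equation}\label{w}
w=xP^{-1}Y,\qquad x\in\A^{n-1},\quad xx^*=1.
\end{equation}
Any such $w$ satisfies $ww^*=1$ and $wv^*=0$. The remaining requirements, that $w$ be polynomial and congruent to $e_1$, will follow from congruences on $x$.

{\em Conditions modulo $h$.} Write $e_1-(e_1v^*)y_0=y_1Y$ with $y_1\in\A^{n-1}$. Then $y_1Y\equiv e_1$ modulo $hh^*$. The row $x_1=y_1P$ therefore satisfies $x_1x_1^*=y_1Hy_1^*\equiv1$ modulo $hh^*$.

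{\em Conditions modulo $p$.} By \eqref{rank}, $P$ is nonzero modulo each prime factor of $p$. The Chinese remainder theorem gives $y_2\in\A^{n-1}$ such that $x_2=y_2P$ is unimodular modulo $p$. Choose a column $\eta_2$ with $x_2\eta_2\equiv1\pmod p$.

Since $h$ and $p$ are coprime, there are a row $\xi$ and a column $\eta$ over $\A/hp$ such that
$$
(\xi,\eta)\equiv(x_1,x_1^*)\pmod h,\qquad(\xi,\eta)\equiv(x_2,\eta_2)\pmod p.
$$
Then $\xi\eta=1$. The rows $\zeta$ with $\zeta\eta=0$ form a free module of rank $n-2\geq1$, because $\A/hp$ is a product of local rings. Place a basis of this module below $\xi$, and rescale one basis row to make the determinant $1$. This gives $g\in SL_{n-1}(\A/hp)$ with $e_1g=\xi$ and $g^{-1}e_1^*=\eta$. By Lemma 2, $g$ is the reduction of some $\lambda\in SU_{n-1}(\A)$. Put $x=e_1\lambda$. Then $x\equiv\xi$ and $x^*=\lambda^{-1}e_1^*\equiv\eta$ modulo $hp$. Using \eqref{two}, we get
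$$
x\equiv y_1P\pmod{hh^*},\qquad x\equiv y_2P\pmod p.
$$
The second congruence shows that $y=xP^{-1}$ has entries in $\A$, since $pP^{-1}$ does. The first shows that $y\equiv y_1$ modulo $hh^*$, since $P$ is invertible modulo $hh^*$. Thus the row $w=yY$ in \eqref{w} has all the required properties.
\end{proof}

We can now prove Theorem 3. Let $\lambda\in\Lambda(h^2)$, so that $\lambda\equiv I$ modulo $(hh^*)^2$. By Lemma 2, there is a matrix \eqref{su2} with
$$
V(\alpha,\beta)\equiv\begin{pmatrix}1&h\\h&1\end{pmatrix}\pmod{h^2}.
$$
Here $\beta\equiv h$ and $\beta^*\equiv-h$ modulo $h^2$. Hence $\beta=hh^*\epsilon$, where $\epsilon$ is coprime to $hh^*$. Let $\delta\in\Lambda^{(2)}(h)$ act as $V(\alpha,\beta)$ on the first and third coordinates and trivially on the others. The unit row $u=e_1\lambda\delta$ satisfies
$$
u\equiv(\alpha,\,0,\,hh^*\epsilon,\,0,\ldots,0)\pmod{(hh^*)^2}.
$$

Divide $(u_2,\ldots,u_r)$ by the greatest common divisor of its entries. This divisor is $hh^*$ times an element coprime to $hh^*$. We obtain a unimodular row $v\in\A^{r-1}$ with
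$$
v\equiv(0,\epsilon',0,\ldots,0)\pmod{hh^*},
$$
where $\epsilon'$ is coprime to $hh^*$. Since $r-1\geq3$, Lemma 5 applies to $v$. After prefixing a zero, it gives a unit row $w\in\A^r$ with first entry $0$ such that $uw^*=0$ and $w\equiv e_2$ modulo $hh^*$. By Lemma 4, $w=e_2\mu$ for some $\mu\in\Lambda^{(1)}(h)$.

The second entry of $u\mu^{-1}$ is $u\mu^*e_2^*=uw^*=0$, and $u\mu^{-1}\equiv e_1$ modulo $hh^*$. Apply Lemma 4 again, this time omitting the second coordinate. It gives $u\mu^{-1}=e_1\kappa$ with $\kappa\in\Lambda^{(2)}(h)$. Thus $\rho=\lambda\delta\mu^{-1}\kappa^{-1}$ fixes $e_1$ and belongs to $\Lambda^{(1)}(h)$. The equality
$$
\lambda=\rho\,\kappa\,\mu\,\delta^{-1}
$$
proves the theorem.

\section{Description of the Method}

In this section we prove Theorem 1. The plan is to place the given matrix in a larger group $\G$, in which poles in $s$ are allowed, and to show that it fixes the base point of the coset space $\G/\E_r$.

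Let $r\geq4$ and $U\in U_r(\Pp)$. By Lemma 1, $U$ is a product of matrices from $U_r(F)$ and $\Tt$. The former are bounded on $\mathbb{T}$ and so have no poles there. Hence there is a nonconstant product $f$ of distinct interior primes such that they all have entries in
$$
\B=\A[1/(ff^*)].
$$
Let $\G$ be the group generated by $U_r(\B)$ and $\Tt$. It contains both $U$ and $\E_r$. By Lemmas 3 and 1, $U_r(\B)$ is generated by $U_r(\Bbbk)$ and its own diagonal matrices.

For each prime $\pi$ dividing $f$, let $\Oo_\pi$ be the $\pi$-adic completion of $\A$, and let $\K_\pi$ be its field of fractions. Put
$$
\Oo=\prod_{\pi\mid f}\Oo_\pi,\qquad\K=\prod_{\pi\mid f}\K_\pi.
$$
The ring $\B$ embeds diagonally in $\K$. The subgroups
$$
W_m=\{g\in SL_r(\Oo):g\equiv I\pmod{f^m}\},\qquad m\geq1,
$$
form a basis of neighbourhoods of $I$ in the topological group $SL_r(\K)$. If $\lambda\in SU_r(\B)$ is regular at the primes dividing $f$, then so is $\lambda^*=\lambda^{-1}$, and hence $\lambda$ is regular at the primes dividing $f^*$. Therefore
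\begin{equation}\label{cap}
SU_r(\B)\cap SL_r(\Oo)=SU_r(\A),\qquad SU_r(\B)\cap W_m=\Lambda(f^m).
\end{equation}
Moreover,
\begin{equation}\label{dense}
SU_n(\B)\ \text{ is dense in }\ SL_n(\K)\qquad(n\geq2).
\end{equation}
Indeed, its closure contains $SL_n(\Oo)$ by Lemma 2. It also contains $\diag(f/f^*,f^*/f,1,\ldots,1)$. Conjugating by powers of this matrix and by signed permutation matrices, we obtain every $E_{ij}(c)$ with $c\in\K$, and these generate $SL_n(\K)$.

Let $\Gamma_m$ be the subgroup of $\E_r$ generated by all the groups $\tau\Lambda(f^m)\tau^{-1}$, $\tau\in\Tt$.

\begin{proposition}
For every $\gamma\in\G$ and $n\geq1$ there is $m$ such that
$$
\gamma\,\Gamma_m\gamma^{-1}\subset\Gamma_n.
$$
\end{proposition}

\begin{proof}
The set of those $\gamma$ for which the assertion holds for all $n$ is closed under multiplication. Every element of $\G$ is a product of matrices of the following four kinds, so it suffices to treat these.

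Elements of $\Tt$ normalize $\Gamma_n$ by its definition.

Permutation matrices normalize $\Tt$ and $\Lambda(f^n)$, and hence $\Gamma_n$.

A diagonal $\gamma\in U_r(\B)$ commutes with $\Tt$. Conjugation by it is continuous on $SL_r(\K)$ and preserves $SU_r(\B)$. By \eqref{cap}, it maps $\Lambda(f^m)$ into $\Lambda(f^n)$ when $m$ is large.

Finally, let $\gamma\in U_r(\Bbbk)$ act only on the first two coordinates. We claim that $m=2n$ works. By Theorem 3, it is enough to consider the elements $\tau\rho\tau^{-1}$ with $\tau\in\Tt$ and $\rho\in\Lambda^{(j)}(f^n)$, where $j$ is $1$ or $2$. Such an element does not depend on the $j$th diagonal entry of $\tau$. We may therefore assume that the first two diagonal entries of $\tau$ are equal. Then $\tau$ commutes with $\gamma$, and
$$
\gamma(\tau\rho\tau^{-1})\gamma^{-1}=\tau(\gamma\rho\gamma^{-1})\tau^{-1}\in\tau\Lambda(f^n)\tau^{-1}\subset\Gamma_n.
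$$
\end{proof}

The group $\G$ acts by left multiplication on the set $\X=\G/\E_r$. The base point $o=\E_r$ has stabilizer $\E_r$. For $\gamma\in\G$, we write $\overline{\gamma}$ for the corresponding permutation of $\X$.

By Proposition 1, every point $\gamma o$ of $\X$ is fixed by some $\Lambda(f^m)$, since $\gamma^{-1}\Gamma_m\gamma\subset\Gamma_1\subset\E_r$ for large $m$. This lets us extend the action of $SU_r(\B)$ to $SL_r(\K)$. Given $g\in SL_r(\K)$, use \eqref{dense} to choose $\lambda_k\in SU_r(\B)$ converging to $g$. For every $m$, \eqref{cap} gives $\lambda_k^{-1}\lambda_l\in\Lambda(f^m)$ for all large $k$ and $l$. Thus, for each $\chi\in\X$, the sequence $\lambda_k\chi$ is eventually constant. Denote its final value by $\sigma(g)\chi$.

Interlacing two sequences shows that this value does not depend on the choice of the $\lambda_k$. Multiplying two sequences shows that $\sigma(gg')=\sigma(g)\sigma(g')$. So $\sigma$ is a homomorphism from $SL_r(\K)$ to the permutation group of $\X$, and
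\begin{equation}\label{sig}
\sigma(\lambda)=\overline{\lambda}\quad(\lambda\in SU_r(\B)),\qquad\sigma(g)o=o\quad(g\in SL_r(\Oo)).
\end{equation}
The second relation holds because, by \eqref{cap}, the approximants of such a $g$ eventually lie in $SU_r(\A)\subset\E_r$.

\begin{proposition}
There is a homomorphism $\Psi$ from $\St_r(\K[t^{\pm1}])$ to the permutation group of $\X$ such that
\begin{equation}\label{psi}
\Psi\big(x_{ij}(ct^k)\big)=\overline{\tau}\,\sigma\big(E_{ij}(c)\big)\,\overline{\tau}^{\,-1}
\end{equation}
whenever $c\in\K$ and $\tau=\diag(\tau_1,\ldots,\tau_r)\in\Tt$ satisfies $\tau_i/\tau_j=t^k$. The point $o$ is fixed by $\Psi(x_{ij}(a))$ for every $a\in\Oo[t^{\pm1}]$, and by $\Psi(\kappa)$ for every $\kappa\in K_2(r,\K[t^{\pm1}])$.
\end{proposition}

\begin{proof}
By \eqref{dense} with $n=2$, the matrix $E_{ij}(c)$ is a limit of elements of $SU_r(\B)$ which act only on the coordinates $i$ and $j$. These commute with every $\tau\in\Tt$ having $\tau_i=\tau_j$. So the right-hand side of \eqref{psi} depends only on $i$, $j$, $c$ and $k$. Denote it by $y_{ij}(c,k)$. It is additive in $c$.

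Suppose that the sets $\{i,j\}$ and $\{i',j'\}$ are different. Then the ratios $\tau_i/\tau_j$ and $\tau_{i'}/\tau_{j'}$ can be prescribed independently, so one $\tau$ serves for both $y_{ij}(c,k)$ and $y_{i'j'}(c',k')$. Since $\sigma$ is a homomorphism, for such pairs we obtain
\begin{align*}
[y_{ij}(c,k),y_{jl}(c',k')]&=y_{il}(cc',k+k')&&(i\neq l),\\
[y_{ij}(c,k),y_{i'j'}(c',k')]&=1&&(j\neq i',\ i\neq j').
\end{align*}
The second relation holds for $(i',j')=(i,j)$ too. Indeed, for a third index $l$ we have $y_{ij}(c',k')=[y_{il}(c',k'),y_{lj}(1,0)]$, and both members of this commutator commute with $y_{ij}(c,k)$.

Now put
$$
\Psi\Big(x_{ij}\Big(\sum_kc_kt^k\Big)\Big)=\prod_ky_{ij}(c_k,k).
$$
The first and third relations in \eqref{st} are immediate. The second extends from monomials to sums, because the elements $y_{il}$ commute with one another and with all $y_{ij}$ and $y_{jl}$. Thus $\Psi$ is a homomorphism.

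If $a\in\Oo[t^{\pm1}]$, then $\Psi(x_{ij}(a))$ fixes $o$ by \eqref{sig} and the inclusion $\Tt\subset\E_r$.

It remains to check the generators of $K_2(r,\K[t^{\pm1}])$ listed in Statement 3. On the image of $\St_r(\K)$ we have $\Psi=\sigma\circ\varphi$, so the image of $K_2(r,\K)$ acts trivially. The group $\K^\times$ is generated by $\Oo^\times$ and the functions $b_\pi$, $\pi\mid f$, because $b_\pi$ has order $1$ at $\pi$ and order $0$ at the other primes dividing $f$. If $c\in\Oo^\times$, the symbol $\{t,c\}$ is a word in generators $x_{ij}(a)$ with $a\in\Oo[t^{\pm1}]$, so it fixes $o$.

Finally, consider $\{t,b_\pi\}=[\theta_{12}(t),\theta_{13}(b_\pi)]$. By \eqref{sig}, $\Psi(\theta_{13}(b_\pi))$ is the action of the unitary matrix
$$
\diag(b_\pi,1,b_\pi^{-1},1,\ldots,1)\in SU_r(\B).
$$
Let $C=\varphi(\omega_{12}(1))$. This is a constant unitary matrix, and $\varphi(\omega_{12}(-1))=C^{-1}$. Using \eqref{psi} with $\tau=D_t$, we see that $\Psi(\omega_{12}(t))$ is the action of $D_tCD_t^{-1}$. Hence $\Psi(\theta_{12}(t))$ is the action of
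$$
D_tCD_t^{-1}C^{-1}=\diag(t,t^{-1},1,\ldots,1).
$$
These two diagonal matrices commute in $\G$, so $\Psi(\{t,b_\pi\})$ is the identity.
\end{proof}

We now finish the proof of Theorem 1. Let $\G_1$ be the group generated by the matrices $\tau\lambda\tau^{-1}$, where $\tau\in\Tt$ and $\lambda\in SU_r(\B)$. It is normalized by $\Tt$ and by the matrices $\diag(c,1,\ldots,1)$ with $c\in U_1(\B)$. Hence
$$
U=U'\diag(c,1,\ldots,1)\,\tau_0,\qquad U'\in\G_1,\quad c\in U_1(\B),\quad\tau_0\in\Tt.
$$
The determinant $\det U=c\det\tau_0$ is a unit of $\Pp$, so $c$ is a unimodular constant times a power of $s$. The last two factors therefore lie in $\E_r$, and $U'\in SL_r(\Pp)$. We must show that $U'o=o$.

Every $\lambda\in SU_r(\B)$ is a product of matrices $E_{ij}(c')$ with $c'\in\K$. By \eqref{sig} and \eqref{psi}, replacing each of them by $x_{ij}(c'\tau_i/\tau_j)$ gives an element of $\St_r(\K[t^{\pm1}])$ which $\varphi$ maps to $\tau\lambda\tau^{-1}$ and $\Psi$ maps to the action of $\tau\lambda\tau^{-1}$. Multiplying such elements, we find $\xi\in\St_r(\K[t^{\pm1}])$ with
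$$
\varphi(\xi)=U',\qquad\Psi(\xi)=\overline{U'}.
$$
On the other hand, Statement 2 gives a word $\xi'$ in generators $x_{ij}(a)$, $a\in\Pp\subset\Oo[t^{\pm1}]$, with $\varphi(\xi')=U'$. Then $\xi=\xi'\kappa$ with $\kappa\in K_2(r,\K[t^{\pm1}])$. By Proposition 2,
$$
U'o=\Psi(\xi')\Psi(\kappa)o=o.
$$
Theorem 1 is proved.

\begin{remark}
The theorem asserts the existence of the product \eqref{main}. The proof gives no bound for $N$ in terms of the degree of $U$.
\end{remark}

\section{Applications}

We first prove Corollary 1.

$\mathbf{(a)}$ Let $u$ be a $k\times r$ matrix over $\Pp$ with $uu^*=I$. By Theorem 1 we may assume that $k<r$. Lemma 1 gives a matrix in $U_r(F[t^{\pm1}])$ whose first $k$ rows are $u$. Let $Q^*$ consist of its remaining rows. Then $Q$ has rank $r-k$, and $QQ^*=I-u^*u$ has entries in $\Pp$. Take $V$ from Lemma 3. The rows of $u$ followed by those of $(QV)^*$ form a paraunitary matrix over $\Pp$, and Theorem 1 shows that it is a lattice product.

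$\mathbf{(b)}$ Entries of a unitary matrix are bounded by $1$, so the condition is necessary. Conversely, let $g=1-pp^*\geq0$ on $\mathbb{T}^2$. If $g=0$, apply $\mathbf{(a)}$ to $(p,0,0,0)$. Otherwise let $n$ be the degree of $g$ in $t$, and substitute
$$
s=\frac{1+ix}{1-ix},\qquad t=\frac{1+iy}{1-iy}.
$$
Then $(1+y^2)^ng$ is a nonnegative element of $\mathbb{R}(x)[y]$ of degree at most $2n$ in $y$. By Statement 4 it equals $\psi_1^2+\cdots+\psi_4^2$ with $\psi_j\in\mathbb{R}(x)[y]$. Leading terms of real squares cannot cancel, so each $\psi_j$ has degree at most $n$. Since $1/(1-iy)=(t+1)/2$ and $y/(1-iy)=(t-1)/(2i)$, the functions
$$
q_1=\frac{\psi_1+i\psi_2}{(1-iy)^n},\qquad q_2=\frac{\psi_3+i\psi_4}{(1-iy)^n}
$$
belong to $F[t]$. The matrix
$$
Q=\begin{pmatrix}q_1&q_2\\-q_2^*&q_1^*\end{pmatrix}
$$
satisfies $QQ^*=gI$. Take $V$ from Lemma 3, and let $(p_1,p_2)$ be the first row of $QV$. Then $(p,p_1,p_2,0)$ is a unit row over $\Pp$, and $\mathbf{(a)}$ completes the proof.

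\smallskip

{\em Wavelets.} Consider a compactly supported orthonormal wavelet basis in the plane that comes from a multiresolution analysis with dilation matrix $M$. Its polyphase matrix is paraunitary of size $|\det M|$, and the scaling filter is the first row. If $|\det M|\geq4$, in particular if $M=2I$, then every such polyphase matrix has the form \eqref{main}. Every orthonormal scaling filter is likewise the first row of a lattice product, by Corollary 1 $\mathbf{(a)}$. Real filters require only real parameters $w_j$.

{\em Quantum signal processing.} In one variable, every polynomial bounded by $1$ on $\mathbb{T}$ is an entry of a $2\times2$ lattice product \cite{MW}. Corollary 1 $\mathbf{(b)}$ is the two-variable analogue. If $S_1$ and $S_2$ are commuting unitary operators and $|p|\leq1$ on $\mathbb{T}^2$, then $p(S_1,S_2)$ is realized exactly, without rescaling, as a block of a circuit with two ancilla qubits. The circuit uses only constant gates on these qubits and controlled applications of $S_1^{\pm1}$ and $S_2^{\pm1}$. The existence of some unit row with first entry $p$ follows from Scheiderer's theorem on sums of squares \cite{Sch} (see also \cite{DKMV}). What is added here is the realization by a product of fixed size. For other recent work on the multivariable problem, see \cite{Low}.

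\section{Conclusion}

The lattice structure is complete for two-dimensional paraunitary matrices with four or more channels, and incomplete for two channels. We have not decided the case of three channels or the case of three or more variables, and we have not estimated the number of factors.

\section{Appendices}

{\bf A. Two channels.} In this appendix we prove Theorem 2. By the {\em leading coefficient} of a matrix we mean the coefficient of the highest power of $t$ that occurs in it. We first show:

(i) {\em if the leading coefficient of $U\in\E_2$ has rank one, then its column space over $F$ contains a column $v$ with entries in $\A$ and $v^*v=1$.}

Since $tD_t^{-1}$ is conjugate to $D_t$ by a permutation, we can write
$$
U=t^k\lambda_0D_t\lambda_1D_t\cdots D_t\lambda_N,\qquad\lambda_j\in U_2(\A).
$$
Choose such a representation with $N$ minimal. Then $N\geq1$, because otherwise the leading coefficient would be invertible. Suppose that the upper-left entry of $\lambda_j$ vanishes for some $0<j<N$. Being unitary, $\lambda_j$ is then antidiagonal, and $D_t\lambda_jD_t=t\lambda_j$. This contradicts minimality. Hence the coefficient of $t^{k+N}$ in $U$, which equals
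$$
\Big(\prod_{0<j<N}(\lambda_j)_{11}\Big)\,\lambda_0\,e_1^*e_1\,\lambda_N,
$$
is nonzero. Its column space contains the first column of $\lambda_0$, and (i) follows.

Now let $\pi=s-\frac12$. By Lemma 2 there is $\rho\in SU_2(\A)$ with $\rho\equiv E_{12}(\pi)$ modulo $\pi^2$. Then $\rho_{12}\neq0$, and $\rho\equiv I$ modulo $\pi\pi^*$. Put
$$
W=\frac1{\sqrt2}\begin{pmatrix}b_\pi&b_\pi\\1&-1\end{pmatrix}\in U_2(F),\qquad U=WD_t\,\rho\,D_t^{-1}W^{-1}.
$$
The matrix $D_t\rho D_t^{-1}-I$ is divisible by $\pi\pi^*$. Conjugation by $W$ is a constant conjugation followed by multiplication of the off-diagonal entries by $b_\pi$ and $b_\pi^{-1}$. So $U$ has entries in $\Pp$, and it is paraunitary.

The leading coefficient of $U$ is $\rho_{12}We_1^*e_2W^{-1}$, and its column space is spanned by $(\pi,\pi^*)^T$. Since $\pi$ and $\pi^*$ are coprime, a column over $\A$ in this space has the form $v=\psi\,(\pi,\pi^*)^T$ with $\psi\in\A$. Then $v^*v=2\psi\psi^*\pi\pi^*$ is divisible by $\pi$ and cannot equal $1$. By (i), $U\notin\E_2$.

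\end{document}
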